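\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\ot}{\otimes}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Automatic separability of Maschke functors and semisimple algebras over commutative rings. Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over the integers, and over every noetherian domain that is not a field, we show that an $H$-Maschke forgetful functor for modules or entwined modules is $H$-separable, provided the data are projective over the ground ring. No finiteness condition is needed. Over an arbitrary commutative ring, we determine all projective algebras that satisfy Maschke's Theorem: they are separable outside a direct factor of the ground ring which is an artinian principal ideal ring. In contrast, we construct a skew group ring for which Maschke's Theorem holds for right modules and fails for left modules. We also characterize the ring morphisms along which every module becomes projective, or injective, answering a question of Caenepeel and Militaru.
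\end{abstract}

\section{Introduction}
Maschke's Theorem says that certain exact sequences split. Its proof gives more, namely an averaging formula that produces the splittings. For an algebra $A$ over a commutative ring $k$, the first property is {\sl relative semisimplicity}: every exact sequence of $A$-modules that splits over $k$ splits over $A$. The second is {\sl separability}. Over a field they differ, as any inseparable field extension shows.

Caenepeel and Militaru \cite{CM} put this distinction in categorical form. Building on the separable functors of \cite{NVV}, they introduced $H$-separable and $H$-Maschke functors. For a functor with an adjoint, both conditions ask that a unit or counit splits after applying $H$, and the only difference is whether the splitting is natural. They proved that the conditions agree for Hopf algebras and for relative Hopf modules. There one splitting yields an integral, and the antipode turns the integral into a formula. How common is this agreement when there is no antipode?

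We will see that it is the rule, and that fields are among the exceptions. Over $\ZZ$, for instance, the existence of splittings forces the existence of natural ones, for all free algebras and all entwinings of free algebras with free coalgebras. The closest earlier result that we know is due to Hirata and Sugano \cite[Cor. 2.16]{HS}: an extension of algebras is separable if and only if it is semisimple after tensoring with {\sl every} algebra. Our point is that no change of rings is needed, because the category of $k$-modules is usually rich enough to do the same work.

In Section 3 we construct a test module on which every $k$-linear map is asymptotically natural. The construction adapts the methods of Corner, G\"obel and Shelah for realizing endomorphism rings \cite{Corner,CG}. The use of descending chains of definable subgroups in place of the powers of an element comes from Shelah \cite{Shelah}.

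Section 4 contains the two main results. Theorem \ref{th:natural} turns objectwise splittings into natural ones, assuming only that some $t\in k$ acts injectively and that the $t$-adic topology is Hausdorff. Theorem \ref{th:structure} makes no assumption on $k$, and describes all $k$-projective algebras that satisfy Maschke's Theorem. It follows that they are all separable if and only if $k$ has no nonzero artinian principal ideal ring as a direct factor. Semisimple algebras over commutative rings were first studied by Hattori \cite{Hattori}. It is essential for us that all modules are allowed, and not only the finitely generated ones.

In Section 5 we apply Theorem \ref{th:natural} to ring extensions and entwined modules. We then show that, without such hypotheses, the Maschke property is not even left-right symmetric. Finally we solve the problem stated after Proposition 5.1 of \cite{CM}: for which ring morphisms $T\to S$ is every $S$-module projective, or injective, over $T$?

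Our structure theorem does not extend to flat algebras (Examples \ref{ex:sharp}), and we do not classify the non-projective ones.

\section{Preliminaries}
Throughout, $k$ is a commutative ring, and unadorned $\ot$ and $\Hom$ are taken over $k$. The two actions of $k$ on a bimodule over $k$-algebras agree. We write $\Mm_A$ and ${}_A\Mm$ for the categories of right and left $A$-modules. ``Almost all'' means all but finitely many. Results of \cite{CM} are numbered as in the arXiv version.

Let $F$ and $H$ be functors with the same domain. $F$ is {\sl $H$-separable} if the map $f\mapsto H(f)$ on morphisms factors through $f\mapsto F(f)$ by means of a natural transformation. Our functors will be faithful exact functors between abelian categories. For these, the {\sl $H$-Maschke} and {\sl dual $H$-Maschke} conditions of \cite{CM} both mean that a short exact sequence split by $F$ is split by $H$. If $H$ is the identity, it is dropped from the terminology. An $H$-separable functor is $H$-Maschke \cite[Prop. 4.3]{CM}.

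Let $R\to S\leftarrow T$ be ring morphisms, with restriction functors $G:\Mm_S\to\Mm_R$ and $G_1:\Mm_S\to\Mm_T$. By \cite[Th. 4.4, Prop. 5.1]{CM}, $G$ is $G_1$-Maschke if and only if $M\ot_RS\to M$ has a $T$-linear section for every $M\in\Mm_S$. It is $G_1$-separable if and only if some $e=\sum e^1\ot_Re^2\in S\ot_RS$ commutes with $T$ and satisfies $\sum e^1e^2=1$.

Let $(A,C,\psi)$ be a right-right entwining structure \cite{BM}, with $C$ flat over $k$, and write $\psi(c\ot a)=a_\psi\ot c^\psi$. An entwined module is a right $A$-module and right $C$-comodule $M$ with
$$\rho_M(ma)=m_{[0]}a_\psi\ot m_{[1]}^\psi .$$
The forgetful functors
$$F:\ \Mm(\psi)_A^C\to\Mm_A,\qquad H:\ \Mm(\psi)_A^C\to\Mm^C$$
have, respectively, a right adjoint $\bullet\ot C$ and a left adjoint $\bullet\ot A$. The twisted structure maps are
$$(n\ot c)a=na_\psi\ot c^\psi,\qquad \rho(n\ot a)=n_{[0]}\ot a_\psi\ot n_{[1]}^\psi .$$
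We need the following criteria \cite[Th. 4.4, Prop. 5.12, Prop. 5.13]{CM}.

1) $F$ is $H$-Maschke if and only if $\rho_M:M\to M\ot C$ has a colinear retraction for every entwined module $M$. It is $H$-separable if and only if there is a linear map $\theta:C\ot C\to A$ with
\begin{equation}\label{eq:theta}
\theta(c\ot d_{(1)})\ot d_{(2)}=\theta(c_{(2)}\ot d)_\psi\ot c_{(1)}^\psi,\qquad
\theta(c_{(1)}\ot c_{(2)})=\varepsilon(c)1 .
\end{equation}

2) $H$ is $F$-Maschke if and only if $M\ot A\to M$ has an $A$-linear section for every entwined module $M$. It is $F$-separable if and only if there is a linear map $e:C\to A\ot A$, written $e(c)=e^1(c)\ot e^2(c)$, with
\begin{equation}\label{eq:e}
e^1(c)\ot e^2(c)a=a_\psi e^1(c^\psi)\ot e^2(c^\psi),\qquad e^1(c)e^2(c)=\varepsilon(c)1 .
\end{equation}

Two facts from set theory will be used \cite[Ch. 8]{Jech}. Let $\lambda$ be the successor of an infinite cardinal. The ordinals $\delta<\lambda$ that are closed under a given function from finite sequences in $\lambda$ to $\lambda$ contain a closed unbounded set. The ordinals $\delta<\lambda$ of cofinality $\omega$ can be partitioned into $\lambda$ stationary sets, that is, sets meeting every closed unbounded set.

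\section{Test modules}
\begin{definition}
A {\sl pointed chain} is a sequence of finitely generated $k$-modules and linear maps
$$Q_0\to Q_1\to Q_2\to\cdots$$
together with elements $q_n\in Q_n$ such that $q_n\mapsto q_{n+1}$. For a $k$-module $W$, we put
$$\Phi_n(W)=\{h(q_n)\mid h\in\Hom(Q_n,W)\}.$$
\end{definition}

The $\Phi_n(W)$ form a descending chain of submodules, preserved by all linear maps. Since $Q_n$ is finitely generated, $\Phi_n$ commutes with direct sums. Hence
\begin{equation}\label{eq:proj}
\Phi_n(W\ot V)=\Phi_n(W)\ot V\qquad\text{if $V$ is projective.}
\end{equation}
For $x$ in $Q_m$ or in $Q_m\ot V$, and $n\geq m$, we write $x_n$ for its image in $Q_n$ or $Q_n\ot V$.

Let $\lambda$ be an infinite regular cardinal, and $\Gamma$ the tree of finite strictly increasing sequences of ordinals less than $\lambda$. Its root is the empty sequence, and $|\sigma|$ is the length of a node $\sigma$. A {\sl branch} is an infinite strictly increasing sequence $\eta$, and $\eta|n$ is its initial segment of length $n$. The following partition property is well known (see \cite{RS}); we include a proof.

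\begin{lemma}\label{le:tree}
Let $K_0,K_1,\dots$ be sets with $|\prod_nK_n|<\lambda$, and give each $\sigma\in\Gamma$ a colour in $K_{|\sigma|}$. There exist $s\in\prod_nK_n$ and a subset $\Gamma'\subset\Gamma$ containing the root, such that each $\sigma\in\Gamma'$ has colour $s_{|\sigma|}$ and has $\lambda$ immediate successors in $\Gamma'$.
\end{lemma}

\begin{proof}
For $s\in\prod_nK_n$, let $\Gamma_s^0$ be the set of nodes $\sigma$ of colour $s_{|\sigma|}$. Let $\Gamma_s^{\alpha+1}$ consist of the nodes in $\Gamma_s^\alpha$ with $\lambda$ immediate successors in $\Gamma_s^\alpha$, and take intersections at limit ordinals. Let $r_s(\sigma)$ be the least $\alpha$ with $\sigma\notin\Gamma_s^\alpha$, or $\infty$ if there is none. If $r_s$ is $\infty$ at the root for some $s$, the stable value of $\Gamma_s^\alpha$ is the required set. Suppose that this never happens.

If $0<r_s(\sigma)<\infty$, then fewer than $\lambda$ immediate successors $\tau$ of $\sigma$ satisfy $r_s(\tau)\geq r_s(\sigma)$. As $\lambda$ is regular, every $\sigma$ has an immediate successor $\tau$ such that $r_s(\tau)<r_s(\sigma)$ for all $s$ with $0<r_s(\sigma)<\infty$. Following these successors from the root gives a branch $\eta$. If $s$ is its sequence of colours, the ordinals $r_s(\eta|n)$ are all positive, and therefore decrease strictly forever. This is impossible.
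\end{proof}

If $U$ is a left module over a $k$-algebra $B$, and $v=(b,b')\in B^2$, we write $vu=(bu,b'u)\in U^2$ for $u\in U$. The same notation is used for elements of $Q_n\ot U$.

\begin{proposition}\label{pr:test}
Fix a pointed chain, a $k$-algebra $B$ and left $B$-modules $U$ and $V$. There is a right $B$-module $N$ with the following property. For every $k$-linear map
$$f:\ N\ot_BU\to N\ot_BV$$
there are right $B$-linear maps $\iota_n:Q_n\ot B^2\to N$ and $\pi_n:N\to Q_n\ot B^2$, with $\pi_n\iota_n$ the identity, such that the maps
$$f_n=(\pi_n\ot_BV)\circ f\circ(\iota_n\ot_BU):\ Q_n\ot U^2\to Q_n\ot V^2$$
behave as follows. For every $u\in U$ and every sequence $(v_n)$ in $B^2$, there exist $m\geq0$ and $w\in Q_m\ot V$ such that
\begin{equation}\label{eq:test}
f_n(q_n\ot v_nu)\equiv v_nw_n\pmod{\Phi_{n+1}(Q_n\ot V^2)}
\end{equation}
for almost all $n$.
\end{proposition}

\begin{proof}
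Put $K_n=\Hom(Q_n\ot U^2,Q_n\ot V^2)$. Let $\mu$ be an infinite cardinal bounding the cardinalities of $\prod_nK_n$, of $(B^2)^\NN$ and of all $Q_n\ot U^2$, and let $\lambda=\mu^+$. To each $\delta<\lambda$ of cofinality $\omega$ we assign a sequence $v^\delta\in(B^2)^\NN$, so that every sequence occurs on a stationary set.

Consider the right $B$-module
$$P=\prod_{\sigma\in\Gamma}Q_{|\sigma|}\ot B^2 .$$
For a branch $\eta$ with supremum $\delta$, an integer $m\geq 0$ and $x\in Q_m$, let $z(\eta,m,x)\in P$ have coordinate $x_n\ot v_n^\delta$ at $\eta|n$ for $n\geq m$, and all other coordinates zero. This element depends $k$-linearly on $x$. Let $N$ be the submodule of $P$ generated by the direct sum and all the $z(\eta,m,x)$. We write $\iota_\sigma$ and $\pi_\sigma$ for the coordinate inclusions and projections of $N$.

An element $y\in N\ot_BV$ is a finite sum of elements coming from single coordinates and of elements $z(\eta,m,x)\ot_By'$ with $y'\in V$. So only countably many of its coordinates $(\pi_\sigma\ot_BV)(y)$ are nonzero. Moreover, distinct branches share only finitely many nodes. Hence, for each branch $\eta$ with supremum $\delta$, there are $m$ and $w\in Q_m\ot V$ with
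\begin{equation}\label{eq:tail}
(\pi_{\eta|n}\ot_BV)(y)=v_n^\delta w_n\qquad\text{for almost all }n.
\end{equation}

Now let $f$ be given, and put $f_{\tau\sigma}=(\pi_\tau\ot_BV)\circ f\circ(\iota_\sigma\ot_BU)$. For fixed $\sigma$, at most $\mu$ of these maps are nonzero. Colour $\sigma$ by $f_{\sigma\sigma}$, and take $\Gamma'$ as in Lemma \ref{le:tree}. Set $\iota_n=\iota_\sigma$ and $\pi_n=\pi_\sigma$ for some $\sigma\in\Gamma'$ of length $n$. Then $f_n=f_{\sigma\sigma}$ for {\sl all} such $\sigma$.

For $\sigma\in\Gamma'$ and $\alpha<\lambda$, choose $\beta(\sigma,\alpha)>\alpha$ such that the node $\tau$ obtained by appending $\beta(\sigma,\alpha)$ to $\sigma$ lies in $\Gamma'$, and $f_{\tau\sigma'}=0$ for every initial segment $\sigma'$ of $\sigma$, including $\sigma$. This is possible, since there are $\lambda$ candidates and at most $\mu$ are excluded.

Given a sequence $(v_n)$, stationarity provides an ordinal $\delta$ of cofinality $\omega$, closed under $\beta$, with $v^\delta=(v_n)$. Choose ordinals $\alpha_n<\delta$ with supremum $\delta$, and define $\eta(n)=\beta(\eta|n,\alpha_n)$ recursively. The branch $\eta$ runs through $\Gamma'$, has supremum $\delta$, and satisfies $f_{\eta|n,\eta|j}=0$ for $j<n$. For every $n$, we have
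$$z(\eta,0,q_0)=\sum_{j=0}^n\iota_{\eta|j}(q_j\ot v_j)+z(\eta,n+1,q_{n+1}).$$
Tensor this equality with $u$, apply $f$, and take the coordinate at $\eta|n$. By (\ref{eq:tail}), the left hand side gives $v_nw_n$ for almost all $n$. The sum gives $f_n(q_n\ot v_nu)$. The last term gives the value at $q_{n+1}$ of a $k$-linear map $Q_{n+1}\to Q_n\ot V^2$. This proves (\ref{eq:test}).
\end{proof}

\section{Maschke functors and separability}
\begin{definition}
Let $t\in k$. A $k$-module $W$ is {\sl $t$-regular} if $t$ acts injectively on $W$ and $\bigcap_nt^nW=0$.
\end{definition}

If $k$ is $t$-regular, so is every submodule of a projective $k$-module. This applies to any nonzero nonunit $t$ of a noetherian domain, by Krull's Intersection Theorem, and to the variable in any polynomial or power series ring.

\begin{theorem}\label{th:natural}
{\bf (Automatic naturality)}
Let $B$ and $T$ be $k$-algebras, and $p:V\to U$ a morphism of $(B,T)$-bimodules. Assume that $U$ and $V$ are $t$-regular for some $t\in k$. The following assertions are equivalent:

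1) $N\ot_Bp$ has a $T$-linear right inverse for every $N\in\Mm_B$;

2) $p$ has a right inverse as a bimodule map.

\noindent The same holds for left inverses.
\end{theorem}

\begin{proof}
Only $1)\Rightarrow2)$ needs proof, and we treat both kinds of inverses together. Take $Q_n=k$ and $q_n=t^{n^2}$, the map $Q_n\to Q_{n+1}$ being multiplication by $t^{2n+1}$. Then $\Phi_n(W)=t^{n^2}W$. Let $N$ be as in Proposition \ref{pr:test}, and let $f$ be a $T$-linear one-sided inverse of $N\ot_Bp$. Each $f_n:U^2\to V^2$ is then a $T$-linear inverse of $p\oplus p$ on the same side.

Take $u\in U$ and a constant sequence $v_n=v$, where one coordinate of $v$ is $1$. After cancelling $t^{n^2-m^2}$, the congruence (\ref{eq:test}) reads
$$t^{m^2}f_n(vu)\equiv vw\pmod{t^{m^2+2n+1}V^2}.$$
Hence $w=t^{m^2}w'$ for some $w'\in V$, and $f_n(vu)$ converges $t$-adically to $vw'$. Such limits are unique.

The choices $v=(1,0)$ and $v=(0,1)$ give maps $g,g':U\to V$ with
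$$f_n(u,0)\to(g(u),0),\qquad f_n(0,u)\to(0,g'(u)).$$
The choice $v=(1,b)$ shows that the limit $(g(u),g'(bu))$ of $f_n(u,bu)$ has the form $(w',bw')$. Thus $g'(bu)=bg(u)$ for all $b\in B$. Taking $b=1$ gives $g'=g$, so $g$ is $B$-linear.

Finally, $g$ is the pointwise limit of the upper left entries of the matrices $f_n$. These entries are $T$-linear one-sided inverses of $p$. All $k$-linear maps are $t$-adically continuous, and $U$ and $V$ are Hausdorff, so $g$ has the same properties.
\end{proof}

We now drop all assumptions on $k$. The {\sl fibre} of a $k$-algebra $A$ at a maximal ideal $\mm$ is the $k/\mm$-algebra $A/\mm A$. The zero algebra counts as separable.

\begin{theorem}\label{th:structure}
{\bf (Structure Theorem)}
Let $k$ be a commutative ring, and $A$ a $k$-algebra that is projective as a $k$-module. The following assertions are equivalent:

1) $\Mm_A\to\Mm_k$ is a Maschke functor;

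2) ${}_A\Mm\to{}_k\Mm$ is a Maschke functor;

3) there is a decomposition $k=k_0\times k_1\times\cdots\times k_r$, with $r\geq0$ and $k_0$ possibly zero, such that $A\ot k_0$ is separable over $k_0$, and, for $i\geq1$, $k_i$ is a local artinian principal ideal ring and the fibre of $A\ot k_i$ is a semisimple artinian ring.
\end{theorem}

In the next three lemmas, $A$ is projective and satisfies 1). We fix a dual basis $(a_i,a_i^*)_{i\in I}$ of $A$.

\begin{lemma}\label{le:key}
Consider a pointed chain and maximal ideals $\mm_n$, not necessarily distinct, such that
\begin{equation}\label{eq:strict}
q_n\notin\Phi_{n+1}(Q_n)+\mm_n\Phi_n(Q_n)\qquad\text{for all }n.
\end{equation}
There is a finite subset $E\subset A$ such that, for almost all $n$, the fibre $A/\mm_nA$ is separable and spanned by the image of $E$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{pr:test} with $B=U=A$ and $V=A\ot A$, and let $f:N\to N\ot A$ be a right $A$-linear section of the action. Put $\kappa_n=k/\mm_n$. By (\ref{eq:strict}), there is a linear map $\ell_n:\Phi_n(Q_n)\to\kappa_n$ that kills $\Phi_{n+1}(Q_n)$ and sends $q_n$ to $1$.

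For $y\in A^2$, the element $f_n(q_n\ot y)$ lies in $\Phi_n(Q_n\ot V^2)$. In view of (\ref{eq:proj}), we can define
$$g_n:\ A^2\to(\kappa_n\ot V)^2,\qquad g_n(y)=(\ell_n\ot V^2)f_n(q_n\ot y).$$
This map is right $A$-linear, and its composite with multiplication is reduction modulo $\mm_n$.

We use (\ref{eq:test}) with $u=1$. The constant sequences $(1,0)$ and $(0,1)$ show that
$$g_n(1,0)=(e_n,0),\qquad g_n(0,1)=(0,e_n')$$
for almost all $n$, with $e_n,e_n'\in\kappa_n\ot V$. Now let $(b_n)$ be any sequence in $A$, and write $f_n(q_n\ot(1,b_n))=(y_1,y_2)$. For almost all $n$, we have $y_2-b_ny_1\in\Phi_{n+1}(Q_n)\ot V$. Since $g_n(1,b_n)=(e_n,e_n'b_n)$, this gives
$$e_n'b_n=b_ne_n\qquad\text{for almost all }n.$$
Taking $b_n=1$, we find that $e_n'=e_n$ for almost all $n$. If infinitely many $e_n$ failed to commute with $A$, we could choose the $b_n$ to witness this, a contradiction. Multiplication sends $e_n$ to $1$, so $e_n$ is a separability element of $A/\mm_nA$ for almost all $n$.

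Let $w\in Q_m\ot V$ belong to the constant sequence $(1,0)$. There is a finite subset $I'\subset I$ such that $Q_m\ot a_i^*\ot a_j^*$ kills $w$ unless $i,j\in I'$. By (\ref{eq:test}), almost all $e_n$ are then $\kappa_n$-linear combinations of the $a_i\ot a_j$ with $i,j\in I'$.

We finish with an argument of Villamayor and Zelinsky \cite{VZ}. Write $e_n=\sum_hx_h\ot y_h$ over $\kappa_n$ with as few terms as possible. The $x_h$ and $y_h$ lie in the span of the $a_i$, $i\in I'$. The $x_h$ span a left ideal, because $ae_n=e_na$ and the $y_h$ are independent. As $a=\sum_h(ax_h)y_h$, we can take $E=\{a_ia_j\mid i,j\in I'\}$.
\end{proof}

\begin{lemma}\label{le:local}
If the fibre of $A$ at $\mm$ is not separable, then $k_\mm$ is an artinian principal ideal ring.
\end{lemma}

\begin{proof}
Our hypotheses pass to the $k_\mm$-algebra $A_\mm$, since $M\ot A=M\ot_{k_\mm}A_\mm$ for an $A_\mm$-module $M$. So assume that $k$ is local. By Lemma \ref{le:key}, no pointed chain satisfies (\ref{eq:strict}) with all $\mm_n=\mm$.

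An infinite strictly descending chain of principal ideals $q_nk$ would give such a pointed chain, with $Q_n=k$. Hence principal ideals satisfy the descending chain condition.

Suppose that $xk$ and $yk$ are incomparable. In $k'=k/(\mm x+\mm y)$, the elements $x$ and $y$ are killed by $\mm$ and are linearly independent over $\kappa=k/\mm$. Let $Q_n$ be the $k'$-module with generators $z_0,\dots,z_n$ and relations
$$xz_i=yz_{i+1}\qquad(0\leq i<n).$$
Take the obvious maps $Q_n\to Q_{n+1}$, and $q_n=z_0$. Identify $Q_n/\mm Q_n$ with the polynomials of degree at most $n$ in $\kappa[X]$, by $\bar z_i=X^i$. The relation module is the $\kappa$-span of the defining relations. Therefore $xz=yz'$ in $Q_n$ implies $\bar z'=X\bar z$. For a linear map $h:Q_{n+1}\to Q_n$, we get
$$\overline{h(z_{n+1})}=X^{n+1}\,\overline{h(z_0)},$$
which forces $\overline{h(z_0)}=0$. Thus $\Phi_{n+1}(Q_n)\subset\mm Q_n$, and (\ref{eq:strict}) holds, a contradiction.

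So the principal ideals are well ordered by inclusion. Assume that $k$ is not a field. Let $xk$ be the least nonzero principal ideal, and $yk$ the next one. Then $x=yt$ with $t\in\mm$, and $y\mm^2\subset x\mm=0$, so $t\notin\mm^2$. As principal ideals are comparable, $\mm=tk$. The chain $t^nk$ stabilizes, so $t$ is nilpotent, and every ideal is generated by a power of $t$.
\end{proof}

\begin{lemma}\label{le:global}
Every infinite set of maximal ideals has an infinite subset on which the fibres of $A$ are separable and spanned by one finite subset of $A$.
\end{lemma}

\begin{proof}
Call the given set $Z_0$. Suppose that an infinite set $Z_n$ has been chosen. Take distinct $\mm,\mm'\in Z_n$, and $r\in\mm$ with $1-r\in\mm'$. One of $r$ and $1-r$ lies outside infinitely many members of $Z_n$. Call it $r_n$, let $\mm_n$ be the one of $\mm,\mm'$ that contains it, and let $Z_{n+1}$ consist of the members of $Z_n$ that do not contain it.

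Put $Q_n=k$ and $q_n=r_0\cdots r_{n-1}$, with transition maps given by the $r_n$. Then $q_n\notin\mm_n$ and $q_{n+1}\in\mm_n$. So (\ref{eq:strict}) holds, and Lemma \ref{le:key} applies to the distinct ideals $\mm_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure}]
Assertion 3) is left-right symmetric, so it suffices to compare it with 1).

$1)\Rightarrow3)$. Every module $M$ over a fibre $A/\mm A$ is a direct summand of the free $A/\mm A$-module $M\ot A$. So all fibres are semisimple artinian. Let $Z$ be the set of maximal ideals with non-separable fibre. By Lemmas \ref{le:global} and \ref{le:local}, $Z$ is finite, and $k_\mm$ is an artinian principal ideal ring for $\mm\in Z$. We will split off these rings by means of the following observation.

\smallskip
$(*)$ {\sl If $\mm\in Z$, and some $s\notin\mm$ lies in every maximal ideal outside $Z$, then $k_\mm$ is a direct factor of $k$.}
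\smallskip

Indeed, after multiplying $s$ by a suitable element, we may assume that $s\equiv1$ modulo $\mm$ and that $s$ lies in all other maximal ideals. A suitable power $y$ of $1-s$ is then zero in $k_\mm$ and a unit at all other maximal ideals. Thus $yk=y^2k$, so $yk$ is generated by an idempotent, and $k/yk=k_\mm$.

For a maximal ideal $\nn$, put
$$I(\nn)=\{i\in I\mid a_i^*(A)\not\subset\nn\}.$$
The $a_i$ with $i\in I(\nn)$ span $A/\nn A$. If a finite set $E\subset A$ spans $A/\nn A$, then $I(\nn)$ is contained in the finite set $\{i\mid a_i^*(E)\neq0\}$. In particular $I(\nn)$ is finite for $\nn\notin Z$, since a separable algebra over a field is finite dimensional.

The union $I_0$ of the $I(\nn)$, $\nn\notin Z$, is finite as well. Otherwise we could choose a sequence of such ideals, each contributing an index not contributed by its predecessors. No infinite subsequence would satisfy the conclusion of Lemma \ref{le:global}.

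If $\mm\in Z$ and $i\in I(\mm)\setminus I_0$, then $(*)$ applies to any $s\in a_i^*(A)\setminus\mm$. After splitting off these factors, we may assume that $I(\nn)\subset I_0$ for every maximal ideal $\nn$. Projective modules over local rings are free \cite{Kap}, so $A_\nn$ is free of finite rank. By Nakayama's Lemma it is generated by the $a_i$, $i\in I_0$. Hence $A$ is finitely generated projective.

The conditions for $\sum_{i,j\in I_0}\xi_{ij}a_i\ot a_j$ to be a separability element now form a finite linear system $D\xi=b$ over $k$. A fibre is separable exactly when this system is solvable over the corresponding residue field. Let $\mm\in Z$, and let $\varrho$ be the rank of $D$ modulo $\mm$. The augmented matrix $(D\,|\,b)$ has a minor $d\notin\mm$ of size $\varrho+1$. The minors of $D$ of that size are nilpotent in $k_\mm$, so some $s'\notin\mm$ annihilates a power of each of them. If a maximal ideal $\nn$ does not contain $ds'$, then modulo $\nn$ the matrix $D$ has rank at most $\varrho$, while $(D\,|\,b)$ has larger rank. So $\nn\in Z$, and $(*)$ applies to $s=ds'$.

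After splitting off these factors too, we are left with an algebra that is finitely generated as a module and has only separable fibres. It is separable by \cite[Th. II.7.1]{DI}.

$3)\Rightarrow1)$. We may treat the factors separately, and the separable one satisfies 1). So let $k$ be local artinian with maximal ideal $tk$, and let $A/tA$ be semisimple artinian. Then $A$ is artinian with radical $tA$. For a primitive idempotent $e$, each $et^jA/et^{j+1}A$ is a quotient of the simple module $eA/etA$. Thus $eA$ is uniserial, and likewise $Ae$.

Over an artinian ring with this property, every module is a direct sum of uniserial modules \cite[Th. 32.3]{AF}. These have the form $eA/et^jA$, and are direct summands of the induced modules $(k/t^jk)\ot A$. The map $M\ot A\to M$ splits for induced modules, hence for direct sums of their direct summands.
\end{proof}

\begin{corollary}\label{co:rings}
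For a commutative ring $k$, the following assertions are equivalent:

1) for every $k$-projective algebra $A$, the functor $\Mm_A\to\Mm_k$ is Maschke if and only if it is separable;

2) no nonzero direct factor of $k$ is an artinian principal ideal ring.
\end{corollary}

\begin{proof}
Theorem \ref{th:structure} gives $2)\Rightarrow1)$. Conversely, let $k_1$ be a local artinian principal direct factor of $k$, with maximal ideal $\mm$. The localization $A$ of $k_1[X]$ at $\mm[X]$ is flat, hence free, over $k_1$. Its fibre is the field $(k_1/\mm)(X)$, which has infinite dimension. So $A$ satisfies the conditions of Theorem \ref{th:structure}, but is not separable.
\end{proof}

\begin{examples}\label{ex:sharp}
1) Finitely generated modules do not suffice. Let $L/K$ be a finite inseparable field extension, $k=K[[t]]$ and $A=L[[t]]$. Every finitely generated $A$-module is a direct sum of copies of $A$ and of modules $A/t^nA$, so it is induced from $k$. Nevertheless $\Mm_A\to\Mm_k$ is not Maschke, by Corollary \ref{co:rings}.

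2) Flatness does not suffice. Let $k=\ZZ$, let $A$ be the ring of $p$-adic integers, and let $J$ be the kernel of multiplication $A\ot A\to A$. Then $J$ is torsion free and $J/pJ=0$. For every $A$-module $M$, the kernel $M\ot_AJ$ of $M\ot A\to M$ is therefore a $\QQ_p$-vector space, hence an injective $A$-module. So $\Mm_A\to\Mm_\ZZ$ is Maschke. It is not separable, since $A\ot\QQ$ has infinite dimension over $\QQ$. This also shows that the Hausdorff condition cannot be omitted from Theorem \ref{th:natural}.
\end{examples}

\section{Examples and applications}
\subsubsection*{Restriction of scalars}
\begin{theorem}\label{th:rings}
Let $R\to S\leftarrow T$ be morphisms of $k$-algebras, and assume that $S\ot_RS$ is $t$-regular for some $t\in k$. Then $G:\Mm_S\to\Mm_R$ is $G_1$-Maschke if and only if it is $G_1$-separable.
\end{theorem}

\begin{proof}
As a $k$-module, $S$ is a direct summand of $S\ot_RS$, so it is $t$-regular. If $G$ is $G_1$-Maschke, Theorem \ref{th:natural} gives an $(S,T)$-bimodule section $g$ of $S\ot_RS\to S$. The element $e=g(1)$ commutes with $T$, and $\sum e^1e^2=1$.
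\end{proof}

In particular, a semisimple ring extension $S/R$ is separable whenever the abelian group $S\ot_RS$ is free.

\subsubsection*{Entwined modules}
The next result covers Doi-Koppinen modules, Yetter-Drinfeld modules and modules graded by a $G$-set.

\begin{theorem}\label{th:entwined}
Assume that $k$ is $t$-regular for some $t\in k$. Let $(A,C,\psi)$ be an entwining structure with $A$ and $C$ projective over $k$. Then:

1) $F$ is $H$-Maschke if and only if it is $H$-separable;

2) $H$ is $F$-Maschke if and only if it is $F$-separable.
\end{theorem}

\begin{proof}
Let $Y$ be a $k$-projective entwined module, and $B$ its endomorphism algebra. For $N\in\Mm_B$, the module $N\ot_BY$ is entwined, and its structure maps are obtained by tensoring those of $Y$ with $N$. As $C$ is projective, a map between $C$-comodules is colinear if and only if it is $C^*$-linear. So Theorem \ref{th:natural} applies to $Y\to Y\ot C$ with $T=(C^*)^{\rm op}$, and to $Y\ot A\to Y$ with $T=A$. If $Y=X\oplus X'$, a $B$-linear splitting amounts to splittings for $X$ and $X'$ that are natural with respect to all morphisms between these objects.

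1) Suppose that $F$ is $H$-Maschke. Take $X=A\ot C$ and $X'=X\ot C$, and let $\nu_X$ and $\nu_{X'}$ be the resulting colinear retractions. Put
$$\theta(c\ot d)=(A\ot\varepsilon)\nu_X(1\ot c\ot d).$$
For $x\in X$, naturality with respect to the morphism $X\to X'$, $a\ot c\mapsto xa\ot c$, gives
$$(X\ot\varepsilon)\nu_{X'}(x\ot c\ot d)=x\,\theta(c\ot d).$$
Naturality with respect to $\rho_X:X\to X'$, followed by $X\ot\varepsilon$, then gives
$$\nu_X(1\ot c\ot d)=(1\ot c_{(1)})\theta(c_{(2)}\ot d)=\theta(c_{(2)}\ot d)_\psi\ot c_{(1)}^\psi .$$
By colinearity, the left hand side is $\theta(c\ot d_{(1)})\ot d_{(2)}$. This is the first equation in (\ref{eq:theta}). The second holds because $\nu_X\rho_X$ is the identity.

2) Suppose that $H$ is $F$-Maschke. Take $X=C\ot A$ and $X'=X\ot A$, and let $s_X$ and $s_{X'}$ be the resulting $A$-linear sections. Put
$$e(c)=(\varepsilon\ot A\ot A)s_X(c\ot1).$$
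For $\varphi\in X^*$, naturality with respect to the morphism $X'\to X$, $x\ot a\mapsto\varphi(x_{[0]})x_{[1]}\ot a$, gives
$$(\varphi\ot A\ot A)s_{X'}(x\ot1)=\varphi(x_{[0]})e(x_{[1]}).$$
As $X$ is projective, $s_{X'}(x\ot1)=x_{[0]}\ot e(x_{[1]})$. Naturality with respect to the action $X'\to X$ now yields
$$s_X(x)=x_{[0]}e^1(x_{[1]})\ot e^2(x_{[1]}).$$
Take $x=c\ot a$, apply $\varepsilon\ot A\ot A$, and use the $A$-linearity of $s_X$. This gives the first equation in (\ref{eq:e}). The second holds because $s_X$ is a section.
\end{proof}

\subsubsection*{A one-sided Maschke Theorem}
Separability of a ring extension is left-right symmetric. Hence so is semisimplicity, under the hypothesis of Theorem \ref{th:rings}. In general it is not, even for skew group rings of finite groups.

\begin{theorem}\label{th:onesided}
Let $K$ be a field of characteristic $p>0$. There is a $K$-algebra $T$ with an action of the cyclic group of order $p$ such that, for the skew group ring $S$, the functor $\Mm_S\to\Mm_T$ is Maschke and ${}_S\Mm\to{}_T\Mm$ is not.
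\end{theorem}

\begin{proof}
Let $B$ be the algebra of eventually constant sequences in $K$, and $I$ the ideal of sequences with limit zero. Consider
$$Y=I\oplus B/I,\qquad \Lambda=\begin{pmatrix}K&Y\\0&B\end{pmatrix}.$$
We grade $\Lambda$ by $\ZZ/p\ZZ$, with the summand $B/I$ of $Y$ in degree $1$ and everything else in degree $0$. Let $\delta$ be the derivation of $\Lambda$ that multiplies a homogeneous element by its degree.

As in the duality theorem of Cohen and Montgomery \cite{CoMo}, put
$$S=M_p(\Lambda),\qquad T=\bigoplus_{i,j\in\ZZ/p\ZZ}\Lambda_{j-i}E_{ij},\qquad \gamma=\sum_iE_{i,i+1}.$$
The matrix $\gamma$ has order $p$ and normalizes $T$, and $S=\bigoplus_iT\gamma^i$. So $S$ is a skew group ring over $T$.

We claim that every right $\Lambda$-module $M$ can be graded. Write $M=W\oplus N$, with $W$ a vector space and $N$ a $B$-module. The action of $Y$ is a $B$-linear map $W\ot_KY\to N$. Put $N_1=\{n\in N\mid nI=0\}$. Each element of $NI$ is fixed by an idempotent in $I$, so $N_1\cap NI=0$. Choose a complement to $N_1$ in the $B/I$-vector space $N/NI$, and let $N_0\subset N$ be its inverse image. Then $N=N_0\oplus N_1$ as $B$-modules. The action sends $W\ot_KI$ into $NI\subset N_0$, because $I=I^2$, and it sends $W\ot_KB/I$ into $N_1$. So $M_0=W\oplus N_0$ and $M_1=N_1$ define a grading.

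Every right $S$-module is a module of rows $M^p$, for some $M\in\Mm_\Lambda$. The rows $(m_i)$ with $m_i\in M_i$ form a $T$-submodule $M'$, and
$$M^p=\bigoplus_iM'\gamma^i\cong M'\ot_TS.$$
Thus every right $S$-module is induced, and $\Mm_S\to\Mm_T$ is Maschke.

For the other side, consider the derivation $\Delta$ of $S$ given by
$$\Delta(aE_{ij})=\bigl(\delta(a)+(i-j)a\bigr)E_{ij}.$$
It vanishes on $T$. So an induced left module $S\ot_TW$ has an additive operator $\nabla=\Delta\ot_TW$ with $\nabla(sx)=\Delta(s)x+s\nabla(x)$, and such operators pass to direct summands. Suppose that ${}_S\Mm\to{}_T\Mm$ is Maschke. Then every left $S$-module has such an operator. Restricting it to $E_{00}L^p$, we obtain, on every left $\Lambda$-module $L$, an additive operator with
$$\nabla(ax)=\delta(a)x+a\nabla(x)\qquad(a\in\Lambda,\ x\in L).$$

Take $L=K\oplus B$, where $Y$ acts from $B$ to $K$ by
$$(x,\bar y)\cdot b=\sum_nx_nb_n+\lim_ny_nb_n .$$
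Since $\nabla$ commutes with $\Lambda_0$, it is multiplication by some $c\in K$ on $K$, and by some $b\in B$ on $B$. Letting the $n$-th primitive idempotent of $I\subset Y$ act on $1\in B$, we find $c=b_n$ for all $n$. Letting $\bar1\in B/I$ act on $1\in B$, we find $c=1+\lim_nb_n=1+c$. This is a contradiction.
\end{proof}

\subsubsection*{Modules that become projective or injective}
We end with the problem from \cite{CM} mentioned in the Introduction. Let $T\to S$ be an arbitrary ring morphism. For a left ideal $L$ of $T$, let $SL$ be the left ideal of $S$ generated by its image.

A {\sl finite matrix subgroup} of $M\in\Mm_T$ is a subgroup
$$\phi(M)=\{x_1\mid (x_1,\dots,x_a)\in M^a,\ (x_1,\dots,x_a)D=0\},$$
where $D$ is an $a\times b$ matrix over $T$. These subfunctors $\phi$ are closed under finite intersections. By a theorem of Zimmermann \cite{Zim}, $M$ has the descending chain condition on finite matrix subgroups if and only if $M^{(\NN)}$ is a direct summand of $M^\NN$, and then $M$ is pure injective. The chain condition below plays the same role as in Chase's theorem on products of projective modules \cite{Chase}.

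\begin{theorem}\label{th:problem}
Let $T\to S$ be a ring morphism.

1) Every left $S$-module is injective over $T$ if and only if $S$ is flat as a right $T$-module and $SL$ is a direct summand of ${}_SS$ for every left ideal $L$ of $T$.

2) Every right $S$-module is projective over $T$ if and only if $S$ is projective as a right $T$-module and the left ideals $SL$, with $L$ a finitely generated left ideal of $T$, are direct summands of ${}_SS$ and satisfy the descending chain condition.
\end{theorem}

\begin{proof}
1) By Baer's criterion, a left $S$-module $N$ is injective over $T$ if and only if
$$\Hom_S(S,N)\to\Hom_S(S\ot_TL,N)$$
is surjective for all $L$. This holds for every $N$ exactly when all the maps $S\ot_TL\to S$ are split monomorphisms.

2) We begin with an observation. If all right $S$-modules are flat over $T$, then $\bullet\ot_TW$ is exact on $\Mm_S$ for every left $T$-module $W$. So $S\ot_TW$ is flat over $S$, and it is projective if $W$ is finitely presented.

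Suppose that all right $S$-modules are projective over $T$, and let $L$ be finitely generated. By the observation, $S/SL$ is projective, so $SL$ is a direct summand. The inclusion $S^{(\NN)}\subset S^\NN$ splits over $T$, since its cokernel is an $S$-module. The $SL$ are finite matrix subgroups of $S_T$, so they satisfy the descending chain condition.

Conversely, assume the stated conditions. For finitely generated $L$, the map $S\ot_TL\to S$ is a split monomorphism. Hence $M\ot_TL\to M$ is injective for every $M\in\Mm_S$, and all right $S$-modules are flat over $T$.

Let $\phi$ be defined by a matrix $D$. By the observation, the map $S^a\to S^b$ given by $D$ has projective cokernel, so its image and kernel are direct summands. It follows that $\phi(S)$ is a finitely generated left ideal, and that
$$\phi(M)=M\phi(S)\qquad\text{for all }M\in\Mm_S.$$
Flatness of $S_T$ gives $\phi(S)=S\phi(T)$. So $\phi(S)=SL$ for some finitely generated left ideal $L\subset\phi(T)$. A descending chain of finite matrix subgroups of $M$ can be defined by a descending chain of subfunctors $\phi$, and therefore stabilizes. Thus every right $S$-module is pure injective over $T$.

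Finally, take an exact sequence $0\to M'\to S^{(I)}\to M\to0$ in $\Mm_S$. Over $T$, it is pure because $M$ is flat, and it splits because $M'$ is pure injective. So $M$ is a direct summand of the projective $T$-module $S^{(I)}$.
\end{proof}

\end{document}
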